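\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\title[Separating two fragments of PFA]{A short proof of the K\"onig--Yoshinobu separation of two fragments of PFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\seq}[1]{{\langle#1\rangle}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\MRP}{\mathrm{MRP}}
\newcommand{\SCLm}{\mathrm{SCL^-_e}}
\newcommand{\SCLe}{\mathrm{SCL_e}}
\newcommand{\ot}{\mathrm{o.t.}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\last}{\operatorname{last}}

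\begin{document}
\begin{abstract}
K\"onig and Yoshinobu proved that the end-extension climbability property $\SCLm$ is consistent with the forcing axiom for absolutely proper posets, but not with the one for indestructibly proper posets. We give shorter proofs of both halves of this theorem. The new proof of their underlying preservation theorem extends from $**$-tactically to $**$-operationally closed forcing, which answers one of their questions.
\end{abstract}
\maketitle

\section{Introduction}

A fragment of Jensen's square principle can often be identified with a Martin-type axiom for posets with a game closure property. Its strength can then be measured by how much of $\PFA$ it tolerates. K\"onig and Yoshinobu \cite{KY} did this for the principle $\SCLm$, which corresponds to the $**$-variation of the Banach--Mazur game. Their analysis culminates in the following separation theorem \cite[Theorems 4.3 and 4.12]{KY}.
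\begin{enumerate}[(A)]
\item Under $\PFA$, every $**$-tactically closed poset forces the axiom $\MA_{\omega_1}(\text{absolutely proper})$. Hence $\SCLm$ is consistent with this axiom.
\item $\MA_{\omega_1}(\text{indestructibly proper})$ negates $\SCLm$.
\end{enumerate}

We give simpler proofs of both parts. The original proof of (A) builds the winning tactic into an auxiliary poset of discontinuous plays. It must then show that this poset is $\sigma$-closed, that it projects onto the given poset, that the quotient is $\sigma$-closed as well, and that the generic play is continuous on a stationary set. We force instead with \emph{all} countable descending sequences from the generic filter. This poset does not mention the game, and it is trivially $\sigma$-closed. The tactic determines the last term of each master condition, and a general lemma about $\PFA$ makes this happen on a club. For (B), a comparison of two order types replaces the Skolem hulls and the pressing-down argument of \cite{KY}.

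We keep two ideas from \cite{KY}. One is to insert a $\sigma$-closed forcing before the absolutely proper poset and to add a club afterwards. The other is to derive (B) from Moore's Mapping Reflection Principle. Preserving $\PFA$ by finding a lower bound for a sufficiently generic filter is a standard method; see \cite{KY04,Y17,Cox}. The finite conditions in Lemma \ref{lma:club} are a variant of those of Baumgartner \cite{B} and Abraham--Shelah \cite{AS}. Our set mapping combines the one that Moore used against $\square(\kappa)$ with his observation that sets of small order type have $M$-stationary complement \cite[Section 6 and Example 2.2]{M}. No result of \cite{KY} is assumed.

The remainder of this section collects definitions and background. Part (A) is proved in Section \ref{sec:pres} and part (B) in Section \ref{sec:mrp}. Section \ref{sec:char} treats the poset forcing $\SCLm$, and also reproves the characterization of the end-extension principles as Martin-type axioms.

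We write $S^2_i$ for $\{\alpha<\omega_2\mid\operatorname{cf}\alpha=\omega_i\}$ and $\mathrm{Lim}$ for the class of nonzero limit ordinals. Descending sequences may repeat terms. For a sequence $t$ we put $t[\gamma]=\{t(\xi)\mid\xi<\gamma\}$. A subset of a poset is \emph{open} if it is closed under passing to stronger conditions. A \emph{suitable model} is a countable $N\prec H_\theta$ containing the objects under discussion, with $\theta$ regular and sufficiently large. We put $\delta_N=N\cap\omega_1$.

\medskip\noindent
\underline{Combinatorial principles}

\begin{dfn}[\cite{KY}]
Let $C_\alpha$ be a countable cofinal subset of $\alpha$ for each $\alpha\in S^2_0$. We call $\vec C=\seq{C_\alpha\mid\alpha\in S^2_0}$ an \emph{$\SCLm$-system} if each $\beta\in S^2_1$ has a club subset $C\subseteq S^2_0$ of order type $\omega_1$ such that
$$C_\alpha=C_{\alpha'}\cap\alpha\quad\text{for all $\alpha<\alpha'$ in $C$.}$$
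If $f:S^2_0\to\omega_1$ and these clubs can be chosen so that also $f(\alpha)=\ot(C\cap\alpha)$ for $\alpha\in C$, then $\seq{f,\vec C}$ is an \emph{$\SCLe$-pair}. The principles $\SCLm$ and $\SCLe$ assert that the respective objects exist.
\end{dfn}

\noindent
\underline{The game}

\begin{dfn}[\cite{KY}]
Let $\bP$ be separative, and let $\bP^*$ be the family of its nonempty countable subsets that have a common extension. In round $\alpha<\omega_1$ of $G^{**}(\bP)$, Player I plays $A_\alpha\in\bP^*$ and Player II answers with a common extension $b_\alpha$ of $A_\alpha$. At limit rounds $A_\alpha=\bigcup_{\xi<\alpha}A_\xi$. At successor rounds $A_{\alpha+1}\supseteq A_\alpha$, every member of $A_{\alpha+1}\setminus A_\alpha$ extends $b_\alpha$, and so does every common extension of $A_{\alpha+1}$.\footnote{The last clause is inherited from the $*$-variation \cite{Y17}; compare \cite[Definition 4.4]{KY}. It matters only when Player I adds nothing. For a tactic it is immaterial, since repeated moves can be deleted from a play.} Player II wins if $\bigcup_{\alpha<\lambda}A_\alpha$ has a common extension for every limit $\lambda\leq\omega_1$.

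An \emph{operation} is a function $o$ assigning a common extension $o(\alpha,A)$ of $A$ to each $\alpha<\omega_1$ and $A\in\bP^*$. A \emph{tactic} $\tau(A)$ is an operation that ignores $\alpha$. A \emph{play by $o$} is one in which always $b_\alpha=o(\alpha,A_\alpha)$, and $o$ is \emph{winning} if Player II wins all such plays. The poset $\bP$ is \emph{$**$-operationally} (\emph{$**$-tactically}) \emph{closed} if it has a winning operation (tactic).
\end{dfn}

Requiring operations to be total loses nothing, because the values at positions that never arise can be chosen freely. The next remark is immediate from the rules.
\begin{enumerate}
\item[($\dagger$)] Let $t$ be a descending sequence in $\bP$, and let $\seq{\gamma_\zeta}_\zeta$ be a strictly increasing continuous sequence of nonzero countable ordinals in $\dom t$. If $t(\gamma_\zeta)=o(\zeta,t[\gamma_\zeta])$ for all $\zeta$, then the sets $t[\gamma_\zeta]$ are the moves of Player I in a play by $o$.
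\end{enumerate}

\begin{lma}\label{lma:baire}
If $\bP$ is $**$-operationally closed, then the intersection of $\omega_1$ open sets dense below $p$ is dense below $p$. In particular, $\bP$ adds no $\omega_1$-sequences of ground model elements.
\end{lma}

\begin{proof}
Given $p'\leq p$, let Player I open with $\{p'\}$ against a winning operation. In round $\alpha+1$ he adds an extension of $b_\alpha$ from the $\alpha$-th set. A common extension of all his moves lies in the intersection.
\end{proof}

\noindent
\underline{Martin-type axioms}

\smallskip
$\MA_\lambda(\Gamma)$ says that, in every poset in $\Gamma$, any given $\lambda$ dense sets are met by a filter containing any given condition. Following \cite{KY}, a poset $\bQ$ is \emph{absolutely proper} if it is proper in every $\sigma$-closed forcing extension. It is \emph{indestructibly proper} if its product with every $\sigma$-closed poset is proper.

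\medskip\noindent
\underline{Known facts}

\smallskip
We use the usual two-step iteration lemma for proper forcing (see \cite{A}). Suppose that $\bC$ forces $\dot\bQ$ to be proper, $N$ is suitable, $\dot q\in N$ names a condition of $\dot\bQ$, and $t$ is $(N,\bC)$-generic. Then $\seq{t,\dot q}$ has an $(N,\bC*\dot\bQ)$-generic extension.

We also need Moore's principle $\MRP$ \cite{M}, though only for subsets of $[\omega_2]^\omega$. Let $\Sigma$ assign a set $\Sigma(M)\subseteq[\omega_2]^\omega$ to each $M$ in a club of countable elementary submodels of $H_\theta$. Suppose that each $\Sigma(M)$ is
\begin{enumerate}[(i)]
\item \emph{open}: every $x\in\Sigma(M)$ has a finite subset $a$ such that all $y\in[\omega_2]^\omega$ with $a\subseteq y\subseteq x$ are in $\Sigma(M)$;
\item \emph{$M$-stationary}: $\Sigma(M)\cap E\cap M\neq\emptyset$ for every club $E\subseteq[\omega_2]^\omega$ in $M$.
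\end{enumerate}
Then $\MRP$ provides a \emph{reflecting sequence}. This is a continuous $\in$-chain $\seq{N_\nu\mid\nu<\omega_1}$ in $\dom\Sigma$ such that, for each limit $\nu$, we have $N_\xi\cap\omega_2\in\Sigma(N_\nu)$ for all sufficiently large $\xi<\nu$.

\begin{thm}[Moore {\cite[proof of Theorem 3.1]{M}}; see also \cite{Y19}]\label{thm:moore}
$\MRP$ follows from $\MA_{\omega_1}$ for the proper posets that add no countable sequences of ordinals.
\end{thm}

\section{Preservation for absolutely proper posets}\label{sec:pres}

\begin{thm}\label{thm:pres}
Under $\PFA$, every $**$-tactically closed poset forces $\MA_{\omega_1}(\text{absolutely proper})$.
\end{thm}

The proof rests on a lemma that has nothing to do with games.

\begin{lma}\label{lma:club}
Assume $\PFA$. Let $\seq{O_\gamma\mid 0<\gamma<\omega_1}$ be open subsets of a poset $\bA$. Suppose that for every suitable $N$, each $a\in\bA\cap N$ has an $(N,\bA)$-generic extension in $O_{\delta_N}$. Then, given $a_0\in\bA$ and $\omega_1$ dense subsets of $\bA$, some filter contains $a_0$, meets these dense sets, and meets $O_\gamma$ for club many $\gamma$.
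\end{lma}

\begin{proof}
Let $\bB$ consist of the pairs $\seq{a,r}$, where $a\in\bA$ and $r$ is a finite partial function on $\omega_1\setminus\{0\}$ with ordinal values $r(\gamma)\leq\gamma$, such that every fixed point $\beta$ of $r$ satisfies
$$a\in O_\beta\qquad\text{and}\qquad r(\gamma)\geq\beta\ \text{ whenever }\beta\leq\gamma\in\dom r.$$
A condition is extended by strengthening $a$ and enlarging $r$.

We claim that $\bB$ is proper. Let $N$ be suitable, $\delta=\delta_N$ and $\seq{a,r}\in\bB\cap N$. Take an $(N,\bA)$-generic $a'\leq a$ in $O_\delta$. Then $\seq{a',r\cup\{\seq{\delta,\delta}\}}$ is a condition. To see that it is $(N,\bB)$-generic, let $E\in N$ be open dense and let $\seq{b,s}\in E$ extend it. The set
$$W=\{c\in\bA\mid\seq{c,s'}\in E\text{ for some }s'\supseteq s{\upharpoonright}\delta\}$$
belongs to $N$ and contains $b$. As $b$ is $(N,\bA)$-generic, it has a common extension $d$ with some $c\in W\cap N$. Choose a witness $s'\in N$ for $c$. The function $s\cup s'$ equals $s'$ below $\delta$ and equals $s$ from $\delta$ on, where its values are at least $\delta$. So $\seq{d,s\cup s'}$ is a condition. It extends both $\seq{b,s}$ and $\seq{c,s'}\in E\cap N$, which proves the claim.

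This argument also shows that $r$ can be given arbitrarily large fixed points. Moreover, any nonzero $\gamma\notin\dom r$ can be added to $\dom r$: send it to the largest fixed point below it, or to $0$ if there is none. So $\PFA$ gives a filter on $\bB$ containing $\seq{a_0,\emptyset}$ with the following properties. Its first coordinates meet the given dense sets. Its second coordinates form a function $R$ on $\omega_1\setminus\{0\}$ with unboundedly many fixed points.

If $\gamma$ is a limit of fixed points of $R$, then $R(\gamma)$ is at least each of them, so $R(\gamma)=\gamma$. Thus the fixed points form a club, and the first coordinates generate the required filter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Let $\tau$ be a winning tactic for $\bP$. Fix $\bP$-names $\dot\bQ$ for an absolutely proper poset, $\dot q_0$ for one of its conditions, and $\dot D_\xi$ ($\xi<\omega_1$) for dense subsets. Given $p_0\in\bP$, we find $p\leq p_0$ forcing that some filter contains $\dot q_0$ and meets every $\dot D_\xi$.

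\medskip\noindent
\underline{The poset.}
For a $\bP$-generic $G$, let $\bT\in V[G]$ consist of the countable descending sequences of members of $G$, ordered by end-extension. It is $\sigma$-closed, by taking unions.

In $V$, let $\bC$ consist of the descending sequences in $\bP$ of countable successor length, also ordered by end-extension. Write $\last(t)$ for the last term of $t\in\bC$. The map $t\mapsto\seq{\last(t),\check t}$ identifies $\bC$ with a dense subset of $\bP*\dot\bT$. Indeed, by Lemma \ref{lma:baire} every condition has an extension of the form $\seq{p',\check s}$. By separativity $p'$ extends all terms of $s$, so $s^\smallfrown\seq{p'}\in\bC$.

Absolute properness now shows that $\bC$ forces $\dot\bQ$ to be proper. Let $\bA$ be the dense subset of $\bC*\dot\bQ$ consisting of the pairs $\seq{t,\dot q}$ in which $\dot q$ is a $\bP$-name. Thus $\seq{t',\dot q'}\leq\seq{t,\dot q}$ means that $t'\supseteq t$ and $\last(t')\Vdash_\bP\dot q'\leq\dot q$. For $0<\gamma<\omega_1$ put
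$$O_\gamma=\{\seq{t,\dot q}\in\bA\mid\gamma\in\dom t\text{ and }t(\gamma)=\tau(t[\gamma])\}.$$

\noindent
\underline{Master conditions.}
We check the hypothesis of Lemma \ref{lma:club}. Let $N$ be suitable, $\delta=\delta_N$ and $\seq{t_0,\dot q}\in\bA\cap N$. Recursively choose $t_{n+1}\in N$ in the $n$-th dense subset of $\bC$ belonging to $N$, so that it extends ${t_n}^\smallfrown\seq{\tau(\ran t_n)}$.

A sequence can be made arbitrarily long by repeating its last term, so $u=\bigcup_n t_n$ has length $\delta$. By ($\dagger$), the sets $\ran t_n$ form a play by $\tau$, and hence $\ran u\in\bP^*$. Therefore
$$t=u^\smallfrown\seq{\tau(\ran u)}$$
is an $(N,\bC)$-generic condition with $t(\delta)=\tau(t[\delta])$. By the iteration lemma and the density of $\bA$, the pair $\seq{t,\dot q}$ has an $(N,\bA)$-generic extension. This extension lies in $O_\delta$.

\medskip\noindent
\underline{The lower bound.}
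Lemma \ref{lma:club} gives a filter $F\subseteq\bA$ that contains $\seq{\seq{p_0},\dot q_0}$, meets each of the dense sets
$$\{\seq{t,\dot q}\in\bA\mid\last(t)\Vdash_\bP\dot q\in\dot D_\xi\}\qquad(\xi<\omega_1),$$
and meets $O_\gamma$ for all $\gamma$ in a club $C$. The union $g$ of its first coordinates is a descending $\omega_1$-sequence with $g(0)=p_0$ and $g(\gamma)=\tau(g[\gamma])$ for $\gamma\in C$. By ($\dagger$), the sets $g[\gamma]$, $\gamma\in C$, form a play by $\tau$. So all terms of $g$ have a common extension $p$.

If $G$ is $\bP$-generic and $p\in G$, then $\last(t)\in G$ for every $\seq{t,\dot q}\in F$. Hence $\{\dot q_G\mid\seq{t,\dot q}\in F\}$ is directed, contains $(\dot q_0)_G$, and meets every $(\dot D_\xi)_G$. It generates the desired filter.
\end{proof}

Since $\bC$ does not depend on the tactic, the same poset works for operations. This answers the second part of \cite[Question 6.2]{KY}. The result is not needed for the separation theorem.

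\begin{thm}\label{thm:oper}
Under $\PFA$, every $**$-operationally closed poset forces $\MA_{\omega_1}(\text{absolutely proper})$.
\end{thm}

\begin{proof}
Let $o$ be a winning operation. Repeat the preceding proof with $o(\gamma,t[\gamma])$ in the definition of $O_\gamma$, and with $o(n,\ran t_n)$ and $o(\delta,\ran u)$ in the construction of master conditions. We get $g$ and $C$ with $g(\gamma)=o(\gamma,g[\gamma])$ for $\gamma\in C$. To obtain a lower bound for $g$, we must supply the rounds whose numbers are not in $C$.

Say that $\lambda$ \emph{starts an $\eta$-block} of $t$ if $t(\lambda+\xi)=o(\xi,t[\lambda+\xi])$ for all $\xi\leq\eta$. For $\eta<\omega_1$, these equations recursively extend any $t\in\bC$ of length $\lambda$ to a member of $\bC$; limit stages are passed by ($\dagger$). So, by meeting $\omega_1$ more dense sets, we may assume that for every $\eta<\omega_1$, unboundedly many $\lambda$ start an $\eta$-block of $g$. Choose such a $\lambda_\eta$ for each $\eta$, with $\lambda_\eta>\lambda_{\eta'}+\eta'$ whenever $\eta'<\eta$.

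Shrink $C$ so that its members are limit ordinals closed under $\eta\mapsto\lambda_\eta+\eta$. Let $Y\subseteq\omega_1\setminus C$ meet each maximal interval of $\omega_1\setminus C$ in a cofinal subset of order type $\omega$. Define
$$h(\xi)=\begin{cases}\xi&\text{if }\xi\in C,\\ \lambda_{\min(Y\setminus\xi)}+\xi&\text{otherwise.}\end{cases}$$
On each of those intervals $h$ is strictly increasing and continuous, and it maps the interval cofinally into itself. So $h$ is strictly increasing and continuous on $\omega_1$. Since $g(h(\xi))=o(\xi,g[h(\xi)])$ for all $\xi$, the sequence $g$ has a lower bound by ($\dagger$). The proof ends as before.
\end{proof}

\section{Failure under indestructible properness}\label{sec:mrp}

\begin{thm}\label{thm:mrp}
$\MRP$ negates $\SCLm$. Consequently, so does the axiom $\MA_{\omega_1}(\text{indestructibly proper})$.
\end{thm}

\begin{proof}
A proper poset that adds no countable sequences leaves every $\sigma$-closed poset $\sigma$-closed, so it is indestructibly proper. By Theorem \ref{thm:moore}, the second assertion follows from the first.

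Assume $\MRP$ and suppose that $\vec C$ is an $\SCLm$-system. For a suitable $M$ put $\alpha_M=\sup(M\cap\omega_2)$. If $\ot(C_{\alpha_M})>\delta_M$, let $\Sigma(M)=[\omega_2]^\omega$. Otherwise let
$$\Sigma(M)=\{x\in[\omega_2]^\omega\mid C_{\alpha_M}\cap[\eta,\sup x]=\emptyset\text{ for some }\eta\in x\}.$$
This set is open, as witnessed by $a=\{\eta\}$.

To see that it is $M$-stationary, let $E\in M$ be a club in $[\omega_2]^\omega$. In $M$ there is a sequence of sets $x_i\in E$ and points $\eta_i\in x_i$, for $i\leq\omega_1$, with $\sup x_j<\eta_i$ whenever $j<i$. The intervals $[\eta_i,\sup x_i]$ with $i\in M$ are disjoint and are arranged in order type $\delta_M+1$. A set of order type at most $\delta_M$ must miss one of them. The corresponding $x_i$ lies in $\Sigma(M)\cap E\cap M$.

Let $\seq{N_\nu\mid\nu<\omega_1}$ be a reflecting sequence. The ordinals $\alpha_\nu=\alpha_{N_\nu}$ increase strictly and continuously to some $\beta\in S^2_1$. Take a club $C\subseteq\beta$ as in the definition of $\SCLm$, and let $B=\bigcup_{\alpha\in C}C_\alpha$. Then $B\cap\alpha=C_\alpha$ for $\alpha\in C$. The function $\nu\mapsto\ot(B\cap\alpha_\nu)$ is continuous and has countable values, so
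$$K=\{\nu<\omega_1\mid\alpha_\nu\in C\text{ and }\ot(B\cap\alpha_\nu)\leq\nu\}$$
contains a club.

Choose $\nu\in K$ that is a limit of members of $K$. Then $\ot(C_{\alpha_\nu})\leq\nu\leq\delta_{N_\nu}$, so $\Sigma(N_\nu)$ is given by the displayed formula. For every $\xi\in K\cap\nu$, the set $C_{\alpha_\nu}\cap\alpha_\xi=C_{\alpha_\xi}$ is cofinal in $\alpha_\xi$, and so $N_\xi\cap\omega_2\notin\Sigma(N_\nu)$. This contradicts reflection at $\nu$.
\end{proof}

\section{The end-extension principles as Martin-type axioms}\label{sec:char}

To complete (A), we need a $**$-tactically closed poset that forces $\SCLm$. The same poset gives one direction of \cite[Theorem 3.7]{KY}, so we prove that theorem too.

\begin{thm}\label{thm:char}
\begin{enumerate}[(1)]
\item $\SCLm$ holds if and only if $\MA_{\omega_2}$ holds for $**$-tactically closed posets.
\item $\SCLe$ holds if and only if $\MA_{\omega_2}$ holds for $**$-operationally closed posets.
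\end{enumerate}
\end{thm}

The posets and the operation in the next lemma are those of \cite[Section 3]{KY}. A condition $p$ of $\bP_{\SCLe}$ has a limit height $\gamma^p<\omega_2$. It specifies $f(\alpha)$ and $C_\alpha$ for all $\alpha\leq\gamma^p$ in $S^2_0$, so that the definition of an $\SCLe$-pair is satisfied at every $\beta\leq\gamma^p$ in $S^2_1$. The order is end-extension. Omitting $f$ gives $\bP_{\SCLm}$. Every condition has incompatible proper extensions, obtained by choosing different values at $\gamma^p+\omega$. So both posets are separative.

\begin{lma}\label{lma:natural}
$\bP_{\SCLm}$ is $**$-tactically closed and $\bP_{\SCLe}$ is $**$-operationally closed. In each of them, the conditions of height above $\gamma$ are dense for every $\gamma<\omega_2$. They force $\SCLm$ and $\SCLe$ respectively.
\end{lma}

\begin{proof}
Let $A$ be a nonempty countable chain of conditions. If $A$ has a strongest member, let $o(\alpha,A)$ be a fixed proper extension of it. Otherwise let $o(\alpha,A)$ be the extension of $\bigcup A$ of height $\gamma=\sup\{\gamma^p\mid p\in A\}$ with
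$$C_\gamma=\{\gamma^p\mid p\in A\}\qquad\text{and}\qquad f(\gamma)=\ot(\mathrm{Lim}\cap\alpha).$$
When $f$ is omitted, this is a tactic. In either case $A$ also has a common extension that does not extend $o(\alpha,A)$. So in a play by $o$, Player I must add a new condition in every successor round.

All his moves are countable chains, so the play lasts for $\omega_1$ rounds. For limit $\alpha$ the set $A_\alpha$ has no strongest member. The heights $\gamma_\alpha$ of the answers $b_\alpha$ at limit rounds therefore form a club of order type $\omega_1$ in some $\beta\in S^2_1$. Conditions added after a limit round $\alpha$ have height at least $\gamma_\alpha$. Hence the sets $C_{\gamma_\alpha}$ end-extend one another, and $f(\gamma_\alpha)$ is the order type of this club below $\gamma_\alpha$. The union of all the conditions played is thus a condition of height $\beta$, and $o$ is winning.

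Density follows by induction on $\gamma$. By Lemma \ref{lma:baire} we can reach a height above every $\eta<\gamma$, and then we take a proper extension. The same lemma shows that $\omega_1$, $\omega_2$, $S^2_0$ and $S^2_1$ are preserved, so the generic object is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Each axiom yields its principle when applied to the dense sets of Lemma \ref{lma:natural}.

Conversely, let $\seq{f,\vec C}$ be an $\SCLe$-pair and $o$ a winning operation for $\bP$. For (1), take $o$ to be a tactic and disregard $f$. Given $p_0$ and dense sets $D_\xi$ ($\xi<\omega_2$), it suffices to build a descending sequence $\seq{p_\xi\mid\xi<\omega_2}$ with $p_{\xi+1}\in D_\xi$. Alongside it we choose a finite set $A_s\subseteq\bP$ for each finite $s\subseteq\omega_2$, starting with $A_\emptyset=\emptyset$, so that $p_\xi$ extends all members of $A_s$ when $s\subseteq\xi$. These sets take the place of the tree from \cite{IY} that is used in \cite{KY}.

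Suppose that $p_\xi$ is given. For each finite $s\subseteq\xi$, consider the conditions extending $o(|s|,A_s\cup\{a\})$ for some $a\leq p_\xi$. They form an open set dense below $p_\xi$. By Lemma \ref{lma:baire}, choose $p_{\xi+1}\in D_\xi$ in all these sets. Put $A_{s\cup\{\xi\}}=A_s\cup\{a\}$ for a corresponding witness $a$.

At $\alpha\in S^2_0$, let $\seq{\xi_n\mid n<\omega}$ increase to $\alpha$. The sets $A_{\{\xi_0,\dots,\xi_n\}}$ form a play by $o$, so the sequence built so far has a lower bound. We may therefore put
$$p_\alpha=o(f(\alpha),\{p_\xi\mid\xi\in C_\alpha\}).$$

At $\beta\in S^2_1$, take a club $C$ as in the definition of the principle. The sets $\{p_\xi\mid\xi\in C_\alpha\}$, $\alpha\in C$, form a play by $o$ with answers $p_\alpha$. Let $p_\beta$ be a common extension of all of them.
\end{proof}

\section{Summary}

Theorem \ref{thm:pres} and Lemma \ref{lma:natural} give (A), and Theorem \ref{thm:mrp} gives (B). An absolutely proper poset is indestructibly proper, since its product with a $\sigma$-closed poset is a two-step iteration of proper posets. Forcing with $\bP_{\SCLm}$ over a model of $\PFA$ therefore yields the separation.

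\begin{cor}[K\"onig and Yoshinobu]
If $\PFA$ is consistent, then $\MA_{\omega_1}(\text{absolutely proper})$ is consistent with $\SCLm$ and is strictly weaker than $\MA_{\omega_1}(\text{indestructibly proper})$.\qed
\end{cor}

\end{document}
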